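\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Ll}{\mathcal L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
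\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bla}{\langle\!\langle}
\newcommand{\bra}{\rangle\!\rangle}
\newcommand{\blq}{[\![}
\newcommand{\brq}{]\!]}

\begin{document}

\title{Generalized Contact Bundles and their Holomorphic Jacobi Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitagliano and Wade attached a generalized contact bundle to every holomorphic Jacobi manifold. We prove local and global converses. Germs of generalized contact bundles, at arbitrary points, are classified by germs of holomorphic Jacobi manifolds with a marked real line. Every generalized contact bundle is equivalent to a real analytic one. It is a transversal in the bundle attached to some holomorphic Jacobi manifold if and only if a homotopy condition holds. This condition is automatic over manifolds of homotopy dimension at most five, and it can fail in homotopy dimension six.
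\end{abstract}
\maketitle

\section{Introduction}

This paper determines to what extent generalized contact geometry is holomorphic. A \emph{generalized contact bundle} \cite{VW1} is a real line bundle $\ell\to M$ with an integrable, skew-symmetric complex structure on its omni-Lie algebroid $\D\ell=D\ell\oplus\mathfrak J^1\ell$. It is the odd dimensional counterpart of a generalized complex manifold, and it has an underlying Jacobi tensor. A \emph{holomorphic Jacobi manifold} $(X,L,J)$ consists of a holomorphic line bundle $L\to X$ and a Lie bracket $J$ on its sheaf of holomorphic sections which is a first order differential operator in each entry.

The main theorem of Vitagliano and Wade \cite{VW2} says that a bi-derivation $J$ of a holomorphic line bundle $L\to X$ is a holomorphic Jacobi structure exactly when a certain upper triangular matrix built from $J$ is a generalized contact structure on the circle bundle $\hX=\R\mathbb P(L^\ast)$. There the complex manifold, the holomorphic line bundle and the triangular shape are hypotheses. We start from an arbitrary generalized contact bundle and construct them.

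In even dimensions the local picture is known. Bailey \cite{B} proved, by a Nash--Moser iteration, that a generalized complex manifold is locally the product of a symplectic and a holomorphic Poisson manifold. Bailey and Gualtieri \cite{BG1} proved that the holomorphic factor is unique. Under an integrability hypothesis, they also assembled the local models into a Morita equivalent holomorphic Poisson manifold \cite{BG2}. In odd dimensions, the best results known to us are the splitting theorems of Schnitzer and Vitagliano \cite{SV} (see also \cite{S}). They give normal forms at regular points, but leave the transverse factor at a singular point undetermined. Bailey's theorem does not apply directly, because its normal form need not respect homogeneity.

We prove the following. Equivalence always means equivalence up to $B$-fields.
\begin{enumerate}
\item \emph{Local converse} (Theorem \ref{theor:local}). Near any point where its Jacobi tensor has rank $0$ modulo $4$, a generalized contact bundle is equivalent to some $\hX$. Near any other point it is equivalent to a codimension two transversal in some $\hX$. In both cases the germ of $(X,L,J)$, marked with a real line in a fiber of $L^\ast$, is a complete invariant.
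\item \emph{Analyticity} (Theorem \ref{theor:analytic}). Every generalized contact bundle, compact or not, is globally equivalent to a real analytic one.
\item \emph{Global converse} (Theorem \ref{theor:global}). A generalized contact bundle is globally equivalent to a transversal in some $\hX$ if and only if its eigenbundle is \emph{stably vertical}. This condition depends only on the homotopy class of the underlying almost structure. When it holds, $X$ can be taken Stein.
\item \emph{Sharpness} (Corollary \ref{cor:five} and Theorem \ref{theor:six}). The condition holds whenever $M$ has the homotopy type of a complex of dimension at most $5$. The number $5$ cannot be replaced by $6$.
\end{enumerate}
With tildes denoting slit dual bundles, the maps produced by (3) are the two inclusions in
\[
\xymatrix{\tM \ar@{^(->}[r] \ar[d]_{\R^\times} & \tX \ar[d]_{\R^\times} \ar[dr]^{\C^\times} & \\ M \ar@{^(->}[r] & \hX \ar[r]_{S^1} & X.}
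\]

We use neither Bailey's theorem nor a Nash--Moser iteration. The analytic input is an elliptic gauge fixing, modelled on Malgrange's proof of the Newlander--Nirenberg theorem \cite{Mal}. It allows us to complexify, and $X$ is then found inside a vector bundle over the complexification of $M$. The same arguments work for generalized complex manifolds (Remark \ref{rem:gc}).

The paper has four further sections. Section \ref{sec:basics} collects definitions and the facts about transversals that we need. Section \ref{sec:analytic} proves analyticity. Section \ref{sec:global} contains the global results, and Section \ref{sec:local} the local classification.

Manifolds are connected and second countable, and ``analytic'' means real analytic. We write $E^\C$ for the complexification of $E$ and $W^\circ$ for the annihilator of $W$.

\section{Basic definitions and results}\label{sec:basics}

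\subsection{Homogeneous Dirac structures}

Let $\ell\to M$ be a real line bundle. We work on the principal $\R^\times$-bundle $\tM=\ell^\ast\smallsetminus\{0\}$, with action $h_r$ and Euler vector field $\eta$. A vector field $\xi$ on $\tM$ is \emph{homogeneous} if $h_r^\ast\xi=\xi$ for all $r$. A differential form $\alpha$ is \emph{homogeneous} if $h_r^\ast\alpha=r\alpha$ for all $r$. Homogeneous sections of $\T\tM=T\tM\oplus T^\ast\tM$ are the same as sections of $\D\ell$ \cite[Section 2]{VW3}. The operations
\[
\bla(\xi,\alpha),(\xi',\alpha')\bra=\alpha(\xi')+\alpha'(\xi),\qquad
\blq(\xi,\alpha),(\xi',\alpha')\brq=([\xi,\xi'],\Ll_\xi\alpha'-i_{\xi'}d\alpha)
\]
induce the $\ell$-valued pairing and the bracket of $\D\ell$.

A \emph{complex Dirac structure} is an involutive Lagrangian subbundle $\fL\subset(\T\tM)^\C$. It is \emph{homogeneous} if it is locally spanned by homogeneous sections, and then we also regard it as a subbundle of $(\D\ell)^\C$. A generalized contact structure $\Ii$ is determined by its $-i$-eigenbundle. These eigenbundles are exactly the homogeneous complex Dirac structures with $\fL\cap\overline\fL=0$, and we call $\fL$ itself a generalized contact structure. The component $\pi^\sharp:T^\ast\tM\to T\tM$ of $\Ii$ is the Poissonization of the Jacobi tensor and has the same rank. This rank is constant modulo $4$, because the type of a generalized complex structure has constant parity \cite{G}. We call $\fL$ \emph{even} if the rank is $0$ modulo $4$, and \emph{odd} otherwise.

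For a closed complex $2$-form $B$, put $e^B(\xi,\alpha)=(\xi,\alpha+i_\xi B)$. A map $F:\tM\to\tN$ is \emph{transverse} to a complex Dirac structure $\fK$ if the image of $F_\ast$ and $\pr_T\fK$ span $(T\tN)^\C$. In this case
\[
F^!\fK=\{(\xi,F^\ast\alpha):(F_\ast\xi,\alpha)\in\fK\}
\]
is a complex Dirac structure, and $F^!e^B\fK=e^{F^\ast B}F^!\fK$. We also use the following standard formula (see, e.g., \cite{BLM}). If $(\xi,\alpha)\in\Gamma(\fL)$ and $\xi$ is real, with flow $\varphi_\tau$, then
\begin{equation}\label{eq:flow}
\varphi_1^!\fL=e^B\fL,\qquad B=\int_0^1\varphi_\tau^\ast d\alpha\,d\tau .
\end{equation}

\begin{definition}
Generalized contact structures $\fL$ on $M$ and $\fK$ on $N$ are \emph{equivalent} if $F^!\fK=e^B\fL$ for an equivariant diffeomorphism $F:\tM\to\tN$ and a real closed homogeneous $2$-form $B$. Equivalence of germs at points of $M$ and $N$ is defined in the same way.
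\end{definition}

\subsection{The generalized contact bundle of a holomorphic Jacobi manifold}

Let $L\to X$ be a holomorphic line bundle. Then $\tX=L^\ast\smallsetminus\{0\}$ is a principal $\C^\times$-bundle over $X$ and a principal $\R^\times$-bundle over $\hX$. Denote its complex structure by $j$.

\begin{theorem}[Vitagliano and Wade {\cite[Sections 3.4 and 3.5]{VW2}}]\label{theor:VW}
Holomorphic Jacobi structures on $L$ correspond bijectively to holomorphic Poisson bi-vectors $\Pi$ on $\tX$ with $h_c^\ast\Pi=c^{-1}\Pi$ for all $c\in\C^\times$. For such a $\Pi$, with imaginary part $\pi$, the matrix
$\left(\begin{smallmatrix}j&\pi^\sharp\\0&-j^\ast\end{smallmatrix}\right)$
is a generalized contact structure on $\hX$.
\end{theorem}

This structure is even, and its $-i$-eigenbundle is
\begin{equation}\label{eq:LPi}
\fL_\Pi=T^{0,1}\tX\oplus\{(\tfrac14\Pi^\sharp\alpha,\alpha):\alpha\text{ of type }(1,0)\}.
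\end{equation}

\subsection{Transversals}

The results of this subsection are variants of the splitting theorems in \cite{AB,BLM,SV,S}. We prove them in the form that we need.

\begin{definition}
Let $\fL$ be a generalized contact structure on $N$. A submanifold $M\subset N$ is a \emph{transversal} if $\pi$ is non-degenerate on the conormal bundle of $\tM$ in $\tN$.
\end{definition}

\begin{lemma}\label{lem:transv}
$M$ is a transversal if and only if the inclusion $\iota:\tM\to\tN$ is transverse to $\fL$ and $\iota^!\fL$ is a generalized contact structure. In this case, for $x\in\tM$ and $S=\pi^\sharp(T_x\tM^\circ)$, we have $T_x\tN=T_x\tM\oplus S$ and
\begin{equation}\label{eq:split}
\fL_x=e^b\big((\iota^!\fL)_x\oplus\operatorname{graph}(i\omega_S)\big),
\end{equation}
where $b$ is a real $2$-form on $T_x\tN$ and $\omega_S$ is a symplectic form on $S$.
\end{lemma}

\begin{proof}
Put $K=T_x\tM^\circ$, and suppose that $M$ is a transversal. Then $\Ii K$ is isotropic and projects isomorphically onto the complement $S$ of $T_x\tM$. So $\Ii K=e^bS$ for a real $2$-form $b$ whose restriction to $T_x\tM$ vanishes. The map $e^{-b}\Ii e^b$ exchanges $S$ and $K=S^\ast$, and hence preserves their orthogonal complement $\T_x\tM$. This gives \eqref{eq:split} and one implication.

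For the other, let $k\in K$ satisfy $\pi^\sharp k\in T_x\tM$. The element $k+i\Ii k$ of $\fL$ induces a purely imaginary element of $\iota^!\fL$, which must vanish. Thus $k+i\Ii k\in\fL\cap K^\C$. This space is zero because $\iota$ is transverse to $\fL$, so $k=0$.
\end{proof}

We always equip a transversal with $\iota^!\fL$. By the lemma, a transversal in a transversal is a transversal, and passing to a transversal lowers the rank of $\pi$ by the codimension.

\begin{lemma}\label{lem:moser}
Let $\fK$ be a homogeneous complex Dirac structure on $\tN$, and let $x\in\tM$. For $t\in[0,1]$, let $F_t:\tM\to\tN$ be a smooth family of equivariant maps, transverse to $\fK$ at $x$, with $F_t(x)$ independent of $t$. Let $\theta_t$ be a smooth family of complex homogeneous $1$-forms vanishing at $x$. Suppose that $\fL_t=e^{d\theta_t}F_t^!\fK$ satisfies $\fL_t\cap\overline{\fL_t}=0$ at $x$ for all $t$. Then the germs of $\fL_0$ and $\fL_1$ at the image of $x$ in $M$ are equivalent.
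\end{lemma}

\begin{proof}
After shrinking $M$, the open conditions hold everywhere. Consider $\mathfrak M=e^{d\theta}F^!\fK$ on $\tM\times[0,1]$. Its pull-back to the slice at $t$ is $\fL_t$. Since each $F_t$ is transverse to $\fK$, we have $dt\notin\mathfrak M$. Hence $\mathfrak M$ has elements whose vector part is not tangent to the slices, and the elements whose vector part is tangent map isomorphically onto $\fL_t$.

As real vector bundles, $(\T\tM)^\C=\fL_t\oplus\T\tM$. So $\mathfrak M$ has a unique section $(\partial_t+\xi_t,\alpha_t+c\,dt)$ with $\xi_t$ and $\alpha_t$ real. Isotropy gives $c=-\alpha_t(\xi_t)$, so the whole section is real. By uniqueness it is homogeneous, and it equals $(\partial_t,0)$ along $\{x\}\times[0,1]$. Its time one flow therefore maps an invariant neighborhood of $x$ in the first slice to one in the last slice, fixing $x$. By \eqref{eq:flow}, this map is an equivalence.
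\end{proof}

\begin{proposition}\label{prop:transv}
\
\begin{enumerate}
\item Two transversals of the same dimension through a point have equivalent germs at that point.
\item Two generalized contact germs are equivalent if they contain equivalent transversals of codimension two through their base points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x\in\tN$ lie over the point. The subspaces of $\eta_x^\circ$ of a given dimension on which $\pi$ is non-degenerate form an affine bundle over a homogeneous space of a symplectic group. In particular, they form a connected manifold. Every germ of a submanifold is joined to its tangent space by rescaling in a chart. So the two germs are joined by a smooth family of transversals through the point. Apply Lemma \ref{lem:moser} with $\theta_t=0$.

(2) Let $M\subset N$ be a transversal of codimension two, and let $x$, $S$, $\omega_S$ be as in Lemma \ref{lem:transv}. Locally, choose an equivariant retraction of $\tN$ onto $\tM$ whose fiber through $x$ is tangent to $S$. Choose also defining functions $q,p$ of $\tM$ with $h_r^\ast q=q$, $h_r^\ast p=rp$ and $dq\wedge dp|_S=\omega_S$. These identify $\tN$ locally with $\tM\times\R^2$. Put
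\[
F_t(y,q,p)=(y,tq,tp),\qquad\theta_t=i(1-t^2)\,q\,dp .
\]
By \eqref{eq:split}, at $x$ every $e^{d\theta_t}F_t^!\fL$ is the transform of $\iota^!\fL\oplus\operatorname{graph}(i\omega_S)$ by a real $2$-form. Lemma \ref{lem:moser} shows that $\fL$ is equivalent to $e^{i\,dq\wedge dp}\pr_{\tM}^!\iota^!\fL$. The class of the latter depends only on the class of $\iota^!\fL$.
\end{proof}

\section{Analytic generalized contact bundles}\label{sec:analytic}

We use the following classical facts (see \cite{Gr} and \cite[Chapter 5]{CE}). Manifolds and vector bundles have compatible analytic structures. An analytic manifold is a closed analytic submanifold of some $\R^d$. An analytic vector bundle is spanned by finitely many analytic sections and has analytic metrics and connections. Its analytic sections are dense in the fine topology. An analytic manifold has a complexification, to which analytic bundles and sections extend after shrinking.

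\subsection{Elliptic equations with analytic right hand side}

The next lemma combines the implicit function theorem with Whitney's approximation scheme \cite{W}.

\begin{lemma}\label{lem:elliptic}
Let $Q\to M$ be an analytic vector bundle and $\mathcal U\subset\mathfrak J^1Q$ an open neighborhood of the zero section. Let $P$ be a quasilinear second order operator from sections of $Q$ with $1$-jet in $\mathcal U$ to sections of $Q$. Assume that $P$ has smooth coefficients and is strongly elliptic on $\mathcal U$. Then $P(v)$ is analytic for some smooth section $v$ with $1$-jet in $\mathcal U$.
\end{lemma}

\begin{proof}
Embed $M$ as a closed analytic submanifold of $\R^d$ missing the closed unit ball. Put $M_k=M\cap\{|y|\le k\}$, and choose a surjective analytic bundle map $\kappa:M\times\R^r\to Q$. Call a map $\R^d\to\R^r$ \emph{entire} if it extends holomorphically to $\C^d$. We construct smooth sections $v_k$ with $1$-jet in $\mathcal U$, and entire maps $g_k$, such that $P(v_k)=\kappa g_k$ near $M_k$. Start with $v_1=0$ and $g_1=0$.

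Given $v_k$ and $g_k$, choose a compact smooth domain $A\subset M$ with $M_{k+1}$ in its interior. Let $C_0^{2,1/2}(A)$ be the H\"older space of sections vanishing on $\partial A$. By strong ellipticity, the linearization of $P$ at $v_k$ is a Fredholm operator $C_0^{2,1/2}(A)\to C^{0,1/2}(A)$. Its image is the $L^2$-orthogonal of a finite dimensional space of smooth sections \cite{ADN}. By the Weierstrass theorem, there is a finite dimensional space $R$ of polynomial maps such that $\kappa R$ complements this image. Thus
\[
C_0^{2,1/2}(A)\times R\longrightarrow C^{0,1/2}(A),\qquad(w,\rho)\longmapsto P(v_k+w)-\kappa\rho,
\]
is a submersion at the origin. It maps neighborhoods of the origin to neighborhoods of $P(v_k)$.

On $A$, write $P(v_k)-\kappa g_k=\kappa f$, where $f\in C_c^\infty(\R^d,\R^r)$ vanishes for $|y|\le k$. Let $f_\tau$ be the convolution of $f$ with the normalized Gaussian of variance $\tau$. It is entire and tends to $f$ in $C^1$ as $\tau\to0$. It also tends to zero uniformly on the complex ball $|z|\le k/3$, because $\operatorname{Re}\sum_i(z_i-y_i)^2\ge k^2/3$ for such $z$ and for real $y$ with $|y|\ge k$. For small $\tau$ we can therefore solve
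\[
P(v_k+w)=\kappa(g_k+f_\tau+\rho)\quad\text{on }A,
\]
with $w$ and $\rho$ as small as we wish. By elliptic regularity, $w$ is smooth in the interior of $A$. Fix a cut-off function $\chi$, supported in this interior and equal to $1$ near $M_{k+1}$. Put $v_{k+1}=v_k+\chi w$ and $g_{k+1}=g_k+f_\tau+\rho$.

Let $\mu>0$ be a continuous function such that all $1$-jets of norm at most $\mu$ lie in $\mathcal U$. We make the choices so that the $1$-jet of $\chi w$ has norm at most $2^{-k}\mu$, its $C^{2,1/2}$ norm on $M_k$ is at most $2^{-k}$, and $|g_{k+1}-g_k|\le2^{-k}$ on the complex ball $|z|\le k/3$. Then $v_k$ converges locally in $C^{2,1/2}$ to a section $v$ with $1$-jet in $\mathcal U$, and $g_k$ converges to an entire map $g$. We have $P(v)=\kappa g$, and $v$ is smooth by elliptic regularity.
\end{proof}

\subsection{Gauge fixing}

\begin{theorem}\label{theor:analytic}
Let $\ell\to M$ be an analytic line bundle. Every smooth generalized contact structure $\fL$ on it is equivalent to an analytic one.
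\end{theorem}

\begin{proof}
Let $\mathcal Z\to M$ be the analytic fiber bundle of Lagrangian subspaces $\fK\subset(\D\ell)^\C$ with $\fK\cap\overline\fK=0$. Over $\mathcal Z$ we have analytic vector bundles $C^k$ with fibers $\wedge^k\fK^\ast\otimes_\R\ell$. Here $C^0=\ell^\C$, and the pairing identifies $C^1$ with $\D\ell$ as a real bundle. We identify $C^2$ with the vertical tangent bundle of $\mathcal Z$: a variation $\dot\fK$ corresponds to the form $(w,w')\mapsto\bla w,\dot w'\bra$.

A covector $\zeta\in T^\ast M$ restricts to $\fK$ through the anchor $\D\ell\to TM$. Let $\varepsilon_\zeta:C^k\to C^{k+1}$ be the wedge product with this restriction. For $\zeta\ne0$ the restriction is non-zero, since $\fK=\fK^\perp$ contains no non-zero real element. So $(C^\bullet,\varepsilon_\zeta)$ is exact. This is the symbol sequence of the odd dimensional version of Gualtieri's deformation complex \cite{G}.

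Choose analytic Euclidean metrics on the $C^k$, and analytic connections $\nabla$ on $\mathcal Z\to M$ and on $\ell$. For a section $\fK$ of $\mathcal Z$ and $u\in\Gamma(\ell^\C)$, put
\[
\Upsilon(\fK)=\bla\blq-,-\brq,-\bra|_{\fK},\qquad
\mathcal G(\fK,u)=\sum_i\big(\varepsilon_{dx^i}^\ast\nabla_i\fK+\varepsilon_{dx^i}\nabla_iu\big).
\]
These take values in $C^3$ and in $C^1=\D\ell$ respectively, and $\Upsilon(\fK)=0$ exactly when $\fK$ is involutive. Both are quasilinear first order operators with analytic coefficients. In a local trivialization of $\D\ell$ with constant pairing, the terms of $\Upsilon(\fK)(w_1,w_2,w_3)$ containing derivatives are
\[
-\sum_{\mathrm{cyclic}}(\partial_{w_1}\fK)(w_2,w_3),
\]
where $\partial_w$ is the derivative along the anchor of $w$. So $\Upsilon$ has symbol $-\varepsilon_\zeta$.

\smallskip
\emph{Step 1: if $\Upsilon(\fK)=0$ and $\mathcal G(\fK,u)$ is analytic, then $\fK$ is analytic.} The pair $(\fK,u)$ solves a first order system with symbol
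\[
(\dot\fK,\dot u)\longmapsto(-\varepsilon_\zeta\dot\fK,\ \varepsilon_\zeta^\ast\dot\fK+\varepsilon_\zeta\dot u).
\]
The two summands in the second entry are orthogonal, so exactness makes this symbol injective for $\zeta\neq0$. In analytic coordinates, with $z=(\fK,u)$, the system reads $\sum_iA^i(x,z)\partial_iz=b(x,z)$, where $A^i$ and $b$ are analytic. Applying $\sum_jA^j(x,z)^T\partial_j$ gives a determined, second order, analytic elliptic system. Smooth solutions of such systems are analytic by the theorem of Petrowsky and Morrey \cite{Mor}.

\smallskip
\emph{Step 2: choice of the gauge.} Fix an invariant Riemannian metric on $\tM$. For $v=(\xi,\alpha)\in\Gamma(\D\ell)$, put $\varphi_v=\exp\circ\,\xi$ and
\[
\fL_v=e^{-d\alpha}\varphi_v^!\fL .
\]
If $v$ is small in the fine $C^1$ topology, then $\varphi_v$ is an equivariant diffeomorphism, so $\fL_v$ is equivalent to $\fL$. The value of $\fL_v$ at a point is a smooth function of the $1$-jet of $v$ there. The linearization of $v\mapsto\fL_v$ at zero is the form $(w,w')\mapsto\bla w,\blq v,w'\brq\bra$. From
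\[
\blq fv,w'\brq=f\blq v,w'\brq-(\partial_{w'}f)\,v+\bla v,w'\bra\,df
\]
we see that its symbol is $\varepsilon_\zeta$.

Let $\delta:\Gamma(\D\ell)\to\Gamma(\ell^\C)$ be a smooth linear first order operator whose symbol is $\varepsilon_\zeta^\ast$, evaluated at $\fL$. The operator
\[
P(v)=\mathcal G(\fL_v,\delta v)
\]
is quasilinear of second order, with smooth coefficients. At the zero $1$-jet its symbol is $\varepsilon_\zeta^\ast\varepsilon_\zeta+\varepsilon_\zeta\varepsilon_\zeta^\ast$, which is positive definite. So $P$ is strongly elliptic on a neighborhood of the zero section of $\mathfrak J^1(\D\ell)$. Lemma \ref{lem:elliptic} gives a small smooth $v$ with $P(v)$ analytic. By Step 1, $\fL_v$ is analytic.
\end{proof}

\section{Generalized contact bundles as transversals}\label{sec:global}

\subsection{Stably vertical Lagrangian subbundles}

Fix $\ell\to M$. For a complex vector bundle $V\to M$, put $V^\vee=\Hom(V,\ell^\C)$ and $\HH(V)=V\oplus V^\vee$, with its symmetric $\ell^\C$-valued pairing. Thus $(\D\ell)^\C=\HH(V)$ for $V=(D\ell)^\C$. All skew forms below are $\ell^\C$-valued. A skew form $\omega$ on $V$ acts on $\HH(V)$ by $e^\omega$. A skew form $\beta$ on $V^\vee$ acts by $e^\beta(v,\psi)=(v+\beta^\sharp\psi,\psi)$.

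\begin{definition}
Let $G\subset\HH(V)$ be a Lagrangian subbundle.
\begin{enumerate}
\item $G$ is \emph{stably vertical} if, for some complex vector bundle $E$, the subbundle $G\oplus E$ is homotopic to $V^\vee\oplus E^\vee$ through Lagrangian subbundles of $\HH(V\oplus E)$.
\item $G$ is \emph{stably graphical} if there are a complex vector bundle $E$ and a skew form $\omega$ on $V\oplus E$ with $e^\omega(G\oplus E)\cap(V\oplus E)=0$.
\end{enumerate}
\end{definition}

Both properties are invariant under equivalence of generalized contact structures. Conditions like the second are familiar from generating functions and from Ranicki's formations \cite{R}. To compare the two over a non-compact base, we need a fibered version of a result of Calder and Siegel \cite{CS}.

\begin{lemma}\label{lem:width}
Consider a fiber bundle over $M$ whose fiber $Y$ is a closed connected Riemannian manifold of positive Ricci curvature, and whose structure group acts by isometries. Any two homotopic sections $s_0,s_1$ are joined by a homotopy whose tracks have uniformly bounded energy.
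\end{lemma}

\begin{proof}
Let $\mathcal P_{pq}$ be the space of $H^1$ paths from $p$ to $q$ in $Y$. Let $\mathcal P^c_{pq}$ be the subspace of paths of energy at most $c$. Geodesics longer than some constant have index greater than $\dim M$. So there is $c_0$ such that the pair $(\mathcal P_{pq},\mathcal P_{pq}^c)$ is $\dim M$-connected, for all non-conjugate $p,q$ and all regular values $c\ge c_0$ \cite[\S\S16--19]{Mil}.

A homotopy from $s_0$ to $s_1$ is a section of the bundle with fibers $\mathcal P_{s_0(x)s_1(x)}$. Triangulate $M$ so finely that, over each simplex, the given bundle is trivial and $s_0,s_1$ take values in small convex balls about non-conjugate points $p,q$. Over such a simplex, adjoining short geodesics gives a fiber homotopy equivalence between the bundle of path spaces and the trivial bundle with fiber $\mathcal P_{pq}$. This equivalence, its homotopy inverse, and the homotopies of their composites to the identity all turn an energy bound $c$ into a bound depending only on $c$.

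Consequently, a section over a simplex with energy at most $c$ on the boundary can be deformed, relative to the boundary, to one whose energy is bounded in terms of $c$ alone. Induction over the finitely many skeleta concludes the proof.
\end{proof}

\begin{proposition}\label{prop:formal}
A Lagrangian subbundle $G\subset\HH(V)$ is stably vertical if and only if it is stably graphical. In this case $\omega$ can be chosen to vanish on $V\times V$.
\end{proposition}

\begin{proof}
If $G$ is stably graphical, then $e^\omega(G\oplus E)$ is the graph of a skew form on $(V\oplus E)^\vee$. Scaling that form and $\omega$ to zero shows that $G$ is stably vertical.

Being stably graphical is clearly invariant under $GL(V)$ and under the maps $e^B$, for skew forms $B$ on $V$. We claim that it is also invariant under the maps $e^\beta$. After replacing $V$ by $V\oplus E$ and extending $\beta$ by zero, we may assume that $e^\omega G\cap V=0$. On $V\oplus V\oplus V^\vee$, put
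\[
\omega'\big((u,v,\chi),(u',v',\chi')\big)=\omega(v,v')+\chi'(u-v)-\chi(u'-v')-\beta(\chi,\chi').
\]
An element of $e^\beta G\oplus(V\oplus V^\vee)$ has vector part $(u,v,\chi)$ and covector part $(\psi,0,0)$, with $(u-\beta^\sharp\psi,\psi)\in G$. After applying $e^{\omega'}$, its covector part is
\[
(\psi-\chi,\ i_v\omega+\chi,\ u-v-\beta^\sharp\chi).
\]
If this vanishes, then $(v,\psi)\in G$ and $\psi+i_v\omega=0$. So $v=0$ and $\psi=0$, and the element is zero. This proves the claim. The form $\omega'$ vanishes on the first copy of $V$, so the case $\beta=0$ proves the last assertion of the proposition.

Now let $G$ be stably vertical. After stabilizing, we may assume that $G$ is homotopic to $V^\vee$ and that $V$ has rank $n\ge2$. Choose metrics on $V$ and $\ell$. The Lagrangian subspaces in the same component as $V^\vee$ form a bundle with fiber $SO(2n)/U(n)$, a symmetric space of positive Ricci curvature. By Lemma \ref{lem:width} and smoothing, there is a finite chain of smooth Lagrangian subbundles $V^\vee=G_0,G_1,\dots,G_m=G$ in which consecutive terms are uniformly as close as we wish.

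The Hermitian orthogonal $G_k'$ of $G_k$ is Lagrangian, and $G_{k+1}$ is the graph of a small skew map $\nu:G_k\to G_k'$. Extend $\nu$ by zero on $G_k'$. Then $g=1+\nu$ preserves the pairing and maps $G_k$ to $G_{k+1}$. Since $g$ is close to the identity, $gV$ is the graph of a skew form $B$. Hence $g=e^BAe^\beta$ for some $\beta$ and some $A\in GL(V)$. As $G_0$ is stably graphical, so is every $G_k$.
\end{proof}

\subsection{The global converse}

\begin{theorem}\label{theor:global}
Let $\fL$ be a generalized contact structure on $\ell\to M$. The following conditions are equivalent:
\begin{enumerate}
\item $\fL$ is equivalent to a transversal in $\hX$, for some holomorphic Jacobi manifold $(X,L,J)$;
\item the same holds with $X$ Stein and with $M\to\hX\to X$ a closed totally real embedding;
\item $\fL\subset(\D\ell)^\C$ is stably vertical.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $V=(D\ell)^\C$. The implication $(2)\Rightarrow(1)$ is trivial.

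$(1)\Rightarrow(3)$. We may assume that $\fL=\iota^!\fL_\Pi$. Let $W\to M$ be the quotient of $T^{1,0}\tX|_{\tM}$ by $\R^\times$. Let $f:V\to W$ take the $(1,0)$-part of a vector. The bi-vector $\Pi/4$ defines a skew form $\beta$ on $W^\vee$. By \eqref{eq:LPi},
\[
\fL=\{(v,f^\dag\alpha):\alpha\in W^\vee,\ fv=\beta^\sharp\alpha\},
\]
where $f^\dag$ is the adjoint of $f$. Transversality of $\iota$ to $\fL_\Pi$ says that $\ker f^\dag\cap\ker\beta^\sharp=0$. The conjugate data $\overline W,\overline f,\overline\beta$ describe $\overline\fL$ in the same way. Put $E=\overline W{}^\vee$ and
\[
\omega\big((v,\alpha),(v',\alpha')\big)=\alpha'(\overline fv)-\alpha(\overline fv')-\overline\beta(\alpha,\alpha').
\]
Let $(v,\psi)\in\fL$ and $\alpha\in E$. The covector part of their image under $e^\omega$ is $(\psi-\overline f{}^\dag\alpha,\ \overline fv-\overline\beta{}^\sharp\alpha)$. If it vanishes, then $(v,\psi)\in\fL\cap\overline\fL=0$, and transversality gives $\alpha=0$. Thus $\fL$ is stably graphical, and Proposition \ref{prop:formal} applies.

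$(3)\Rightarrow(2)$. By Theorem \ref{theor:analytic}, we may assume that $\fL$ is analytic. Proposition \ref{prop:formal} gives $E$ and $\omega$, with $\omega$ vanishing on $V\times V$, such that
\begin{equation}\label{eq:graphical}
e^\omega(\fL\oplus E)\cap(V\oplus E)=0 .
\end{equation}
This condition is open, so we may take $E$ and $\omega$ analytic. Choose an analytic connection on $E$.

Extend $\ell^\C$, $E$, $\omega$, the connection and $\fL$ holomorphically to a complexification $M^c$ of $M$. Denote the first two extensions by $\ell^c$ and $E^c$, and put $\tM^c=(\ell^c)^\ast\smallsetminus\{0\}$. By the identity theorem, the extension of $\fL$ is Lagrangian and involutive. It is therefore a $\C^\times$-homogeneous holomorphic Dirac structure $\fD$ on $\tM^c$. The inclusion $\tM\subset\tM^c$ identifies $(T\tM)^\C$ with $T^{1,0}\tM^c|_{\tM}$. So it is transverse to $\fD\oplus T^{0,1}\tM^c$ and pulls this structure back to $\fL$.

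Let $X$ be the total space of $E^c$, and let $L$ be the pull-back of $\ell^c$ to $X$. Then $p:\tX\to\tM^c$ is a vector bundle. Let $\mathcal E$ be its holomorphic Euler vector field. Through the connection, the mixed part and the $E\times E$ part of $\omega$ define $\C^\times$-homogeneous holomorphic $2$-forms $\omega_1$ and $\omega_2$ on $\tX$, with $\Ll_{\mathcal E}\omega_k=k\omega_k$. Put
\[
\theta=i_{\mathcal E}(\omega_1+\tfrac12\omega_2).
\]
Along the zero section, $\theta$ vanishes and, by Cartan's formula, $d\theta=\omega$.

Consider the $\C^\times$-homogeneous holomorphic Dirac structure $\fD'=e^{d\theta}p^!\fD$. Over the points of $M$ it equals $e^\omega(\fL\oplus E)$. By \eqref{eq:graphical}, it meets $T^{1,0}\tX$ trivially over a neighborhood of $M$ in $X$. As $M$ is a closed totally real submanifold, we can take this neighborhood Stein \cite{Gr,CE}. Rename it $X$. Then $\fD'$ is the graph of $\Pi/4$, for a holomorphic Poisson bi-vector $\Pi$ with $h_c^\ast\Pi=c^{-1}\Pi$. By Theorem \ref{theor:VW}, $\Pi$ is a holomorphic Jacobi structure on $L$. Finally,
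\[
\fL_\Pi=e^{d\theta}p^!(\fD\oplus T^{0,1}\tM^c).
\]
Hence the inclusion $\iota:\tM\to\tX$ is transverse to $\fL_\Pi$, and $\iota^!\fL_\Pi=\fL$ because $\iota^\ast\theta=0$. By Lemma \ref{lem:transv}, $M$ is a transversal in $\hX$.
\end{proof}

\subsection{When the homotopy condition holds}

\begin{corollary}\label{cor:five}
The conditions of Theorem \ref{theor:global} hold in each of the following cases:
\begin{enumerate}
\item $M$ has the homotopy type of a CW complex of dimension at most $5$;
\item the Jacobi tensor of $\fL$ has constant rank.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Add a trivial bundle of large rank and suitable parity. We may then regard $G=\fL$ and $V^\vee$ as sections of a bundle with fiber $SO(2n)/U(n)$, with $n$ large. By Bott periodicity, the only non-zero homotopy group of this fiber in degrees at most $5$ is $\pi_2=\Z$. The structure group acts holomorphically on the fiber, hence trivially on $\pi_2$. So the only obstruction to a homotopy is the difference class $o(G,V^\vee)\in H^2(M;\Z)$.

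Let $E$ have rank two. The Lagrangian subspaces of $\HH(E)$ in the same component as $E$ form a bundle of projective lines. It is the completion of the line bundle $\Hom(\wedge^2E,\ell^\C)$, with $E$ as zero section and $E^\vee$ as section at infinity. The line $SO(4)/U(2)$ generates the stable $\pi_2$. Additivity of difference classes therefore gives
\[
o(G\oplus E,V^\vee\oplus E^\vee)=o(G,V^\vee)\pm c_1\big(\Hom(\wedge^2E,\ell^\C)\big).
\]
The determinant of $E$ is arbitrary, so we can make this class vanish.

(2) Here the projection $K\subset V$ of $\fL$ has constant rank, and $\fL=e^\epsilon(K\oplus K^\circ)$ for a skew form $\epsilon$ on $V$. So $\fL$ is homotopic to $K\oplus K^\circ$. Take $E=K^\vee$. The bundle $K\oplus E$ has a non-degenerate skew form $\omega_0$. The graphs of $t\omega_0$, for $0\le t\le\infty$, join $K\oplus E$ to $(K\oplus E)^\vee$. Adding $K^\circ$ gives the required homotopy.
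\end{proof}

\begin{theorem}\label{theor:six}
There is a generalized contact bundle, over a $37$-dimensional manifold with the homotopy type of a finite $6$-dimensional complex, which is not equivalent to a transversal in any $\hX$.
\end{theorem}

\begin{proof}
\emph{The complex.} Let $\Sigma$ be a $6$-dimensional simplicial complex homotopy equivalent to a finite $6$-skeleton of $K(\Z_2,2)$. Let $\gamma\in H^3(\Sigma;\Z)$ be the Bockstein of the fundamental class. The mod $2$ cohomology of $K(\Z_2,2)$ is a polynomial algebra with $\gamma$ among its generators, so $\gamma^2\ne0$ modulo $2$ on $\Sigma$. The groups $H_2,H_3,H_4$ of $\Sigma$ are $\Z_2,0,\Z_4$. Hence
\[
H^2(\Sigma;\Z)=H^4(\Sigma;\Z)=0,\qquad H^3(\Sigma;\R)=0.
\]
By Wu's formula $c_3\equiv Sq^2c_2+c_1c_2$, all mod $2$ Chern classes of positive degree of every complex vector bundle on $\Sigma$ vanish.

We have $\pi_i(Spin(9))=0$ for $i=1,2,4,5,6$. So there is a map $\Sigma\to Spin(9)$ which pulls the generator of $H^3$ back to $\gamma$. Project it to the $36$-dimensional group $SO(9)$, and perturb it to an embedding. Let $U$ be an open regular neighborhood of the image.

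\smallskip
\emph{The structure.} Put $\mathfrak k=\mathfrak{so}(9)$. The Courant algebroid $\T SO(9)$, twisted by the Cartan $3$-form, is isomorphic to $SO(9)\times(\mathfrak k\oplus\mathfrak k)$. Here the two summands carry opposite invariant metrics, constant sections have the Lie algebra bracket, and the cotangent space at $g$ is the graph of $\operatorname{Ad}_g$ \cite[Section 3]{ABM}. Let $\mathfrak l\subset\mathfrak k^\C$ be spanned by the positive root spaces and a Lagrangian subspace of the Cartan subalgebra, which has dimension $4$. Then $\mathfrak l$ is a Lagrangian subalgebra with $\mathfrak l\cap\overline{\mathfrak l}=0$. So $\mathfrak l\oplus\mathfrak l$ is a twisted generalized complex structure, as observed by Gualtieri \cite{Gth}. The Cartan form is exact on $U$. Transforming by a primitive, we obtain an untwisted generalized complex structure $\fL_U$ on $U$.

Let $w$ be the coordinate on $\C^\times$. On $U\times\C^\times$, let $\fL$ be spanned by $\partial/\partial\overline w$, $dw$, and the elements $(\xi,w\alpha)$ with $(\xi,\alpha)\in\fL_U$. It is Lagrangian, and homogeneous under real scalings of $w$. It is involutive, since
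\[
\blq(\xi,w\alpha),(\xi',w\alpha')\brq=\big([\xi,\xi'],\ w(\Ll_\xi\alpha'-i_{\xi'}d\alpha)+\alpha(\xi')\,dw\big)
\]
and brackets involving the other two generators vanish. Where $w$ is real, $\fL\cap\overline\fL=0$. So $\fL$ is a generalized contact structure on a tubular neighborhood $M$ of $U\times\{\R^\times\}$ in $U\times(\C^\times/\R^\times)$. This manifold is homotopy equivalent to $\Sigma$, and $\ell$ is trivial on it.

\smallskip
\emph{The obstruction.} Two Lagrangian subbundles $F,G$ of a complex quadratic vector bundle over a finite complex define a map to $O/U$, up to homotopy. To obtain it, add the same Lagrangian summand to both until $F$ is constant in a trivialization, and record the position of $G$. Subtract the value at a base point, and call the resulting class of maps to $SO/U$ by the name $d(F,G)$. It is natural, additive under direct sums and homotopy invariant, and $d(F,F)=0$.

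Suppose that $\fL$ is stably vertical. Then on $\Sigma$ we have $d(\fL,V^\vee)=-d(E,E^\ast)$ for some complex vector bundle $E$. By naturality, the right hand side factors through a classifying map of $E$ to a complex Grassmannian. It therefore induces zero on reduced mod $2$ cohomology, because the mod $2$ Chern classes of $E$ vanish.

On the other hand, in the trivialization above $\fL$ is constant, while $V^\vee$ is the sum of the graph of $\operatorname{Ad}$ and a constant subspace. So $d(\fL,V^\vee)$ is the composite
\[
\Sigma\longrightarrow Spin(9)\overset{\operatorname{Ad}}{\longrightarrow}SO\longrightarrow SO/U .
\]
Recall that $H^\bullet(SO;\Z_2)=\Z_2[x_1,x_3,x_5,\dots]$, that $x_3$ pulls back to the generator of $H^3(Spin;\Z_2)$, and that the image of $H^\bullet(SO/U;\Z_2)$ consists of the squares \cite{MT}. The Killing form of $\mathfrak{so}(9)$ is $7$ times the trace form, so $\operatorname{Ad}$ acts on $\pi_3$ as multiplication by $7$. Thus a class mapping to $x_3^2$ pulls back to $\gamma^2\neq0$ on $\Sigma$. This contradiction shows that $\fL$ is not stably vertical, and Theorem \ref{theor:global} concludes the proof.
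\end{proof}

\begin{remark}
The manifold in Theorem \ref{theor:six} is not compact. We do not know a compact example, nor the least possible value of $\dim M$, which lies between $7$ and $37$.
\end{remark}

\section{The local classification}\label{sec:local}

\subsection{Uniqueness of the holomorphic model}

A \emph{marked germ} is a germ of a holomorphic Jacobi manifold $(X,L,J)$ at a point $x_0$, together with a real line in $L_{x_0}^\ast$. This line is a point of $\hX$, so a marked germ determines a generalized contact germ.

The next proof uses the spray construction of dual pairs \cite{FM}. The idea of deforming a holomorphic symplectic realization by a $B$-field comes from \cite{BG2,BGZ}.

\begin{proposition}\label{prop:unique}
Marked germs which determine equivalent generalized contact germs are isomorphic.
\end{proposition}

\begin{proof}
Use the equivalence to identify the two Poissonizations near points of the marked lines. We obtain a manifold $U$ with a point $x$, a vector field $\eta$ with $\eta_x\ne0$, and two holomorphic Poisson structures $(j_0,\Pi_0)$ and $(j_1,\Pi_1)$. Their Dirac structures \eqref{eq:LPi} satisfy $\fL_1=e^B\fL_0$, where $B$ is real and closed and $\Ll_\eta B=B$. It suffices to find a germ of a holomorphic Poisson isomorphism which fixes $x$ and preserves $\eta$. Indeed, such a germ preserves the holomorphic Euler vector fields, so it extends $\C^\times$-equivariantly and Theorem \ref{theor:VW} applies.

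\smallskip
\emph{Step 1: a dual pair.} Choose $j_0$-holomorphic coordinates $z^1,\dots,z^m$ near $x$ with $\eta(z^i)=z^i$. (Take a fiber coordinate and its products with coordinates on the base.) Let $Z$ be a small neighborhood of $o=(x,0)$ in $U\times\C^m$, with coordinates $(z,a)$ and projection $\sfs:Z\to U$. Lift $\eta$ to $Z$ so that $\eta(a_i)=0$. Put
\[
\alpha=\sum_ia_i\,dz^i,\qquad\xi=2\operatorname{Re}\big(\tfrac14\Pi_0^\sharp\alpha\big).
\]
Then $(\xi,\alpha)$ is a section of $\sfs^!\fL_0$. The flow $\varphi_\tau$ of $\xi$ is holomorphic, preserves $\eta$, and fixes the points with $a=0$. Put
\[
\sft=\sfs\circ\varphi_1,\qquad\Omega_0=\int_0^1\varphi_\tau^\ast d\alpha\,d\tau,\qquad\Omega=\Omega_0-\sfs^\ast B .
\]
At $o$, the form $\Omega_0$ is $\sum_ida_i\wedge dz^i$ plus terms $da_i\wedge da_j$. So it is holomorphic symplectic near $o$, and $\operatorname{Im}\Omega=\operatorname{Im}\Omega_0$ is non-degenerate. We have $\Ll_\eta\Omega=\Omega$ and, by \eqref{eq:flow},
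\begin{equation}\label{eq:dual}
\sft^!\fL_0=e^\Omega\,\sfs^!\fL_1 .
\end{equation}

\smallskip
\emph{Step 2: a new complex structure on $Z$.} Inside the rank $4m$ bundle $(TZ)^\C$, consider the rank $3m$ subbundles
\[
K_\sfs=\sfs_\ast^{-1}(T^{0,1}_{j_1}U)\subset\sfs^!\fL_1,\qquad K_\sft=\sft_\ast^{-1}(T^{0,1}_{j_0}U)\subset\sft^!\fL_0 .
\]
Isotropy of \eqref{eq:dual} gives $\Omega(K_\sfs,K_\sft)=0$. So $\Omega$ maps $K_\sfs$ into $K_\sft^\circ$, which has rank $m$, and $\ker\Omega\cap K_\sfs$ has dimension at least $2m$ at every point. The same holds for $K_\sft$. Since $\operatorname{Im}\Omega$ is non-degenerate, $\ker\Omega\cap\overline{\ker\Omega}=0$. Therefore $\ker\Omega$ has rank exactly $2m$ and lies in $K_\sfs\cap K_\sft$.

The bundle $\ker\Omega$ is involutive because $\Omega$ is closed. So it is the $(0,1)$-bundle of a complex structure $j$ on $Z$, for which $\Omega$ is holomorphic symplectic. The maps $\sfs:(Z,j)\to(U,j_1)$ and $\sft:(Z,j)\to(U,j_0)$ are holomorphic submersions with $\Omega$-orthogonal fibers. The vector field $\eta$ preserves $j$, so $H=\eta^{1,0}$ is holomorphic, and $\Ll_H\Omega=\Omega$.

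\smallskip
\emph{Step 3: a Lagrangian bisection.} In the symplectic space $T^{1,0}_oZ$, put $W=\ker\sfs_\ast$, so that $W^\perp=\ker\sft_\ast$. The vector $H$ lies in neither, because $\sfs_\ast\eta=\sft_\ast\eta=\eta\ne0$. Hence the image $W'$ of $W\cap H^\perp$ in $H^\perp/H$ has half the dimension of that space.

Such a subspace has a Lagrangian complement. To see this, write $W'=S\oplus N$ and $W'^\perp=S'\oplus N$, with $N=W'\cap W'^\perp$. Then $S$ and $S'$ are symplectic of equal dimension, and $H^\perp/H$ is an orthogonal sum $S\oplus S'\oplus(N\oplus N')$ with $N'$ isotropic. Take the sum of $N'$ and the graph of an anti-symplectic isomorphism $S'\to S$.

The local quotient of $Z$ by $H$ is a holomorphic contact manifold, with contact hyperplane $H^\perp/H$. By the Darboux theorem, it contains a complex Legendrian submanifold tangent to the chosen complement. Its preimage $\Lambda\subset Z$ is a complex Lagrangian submanifold through $o$, tangent to $\eta$. We have $T_o\Lambda\cap W=0$. Taking orthogonals gives $T_o\Lambda\cap W^\perp=0$.

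Thus $\sigma=(\sfs|_\Lambda)^{-1}$ is defined near $x$, and $\Phi=\sft\circ\sigma$ is a germ of a biholomorphism $(U,j_1)\to(U,j_0)$. It fixes $x$ and preserves $\eta$. Pulling \eqref{eq:dual} back by $\sigma$ gives $\Phi^!\fL_0=e^{\sigma^\ast\Omega}\fL_1=\fL_1$. So $\Phi$ is a Poisson map.
\end{proof}

\subsection{The local converse}

\begin{theorem}\label{theor:local}
\
\begin{enumerate}
\item The assignment $X\mapsto\hX$ is a bijection from the isomorphism classes of marked germs of complex dimension $n$ to the equivalence classes of even generalized contact germs of dimension $2n+1$.
\item Taking a codimension two transversal in $\hX$ through the marked point gives a bijection from the isomorphism classes of marked germs of complex dimension $n$ with $J_{x_0}\ne0$ to the equivalence classes of odd generalized contact germs of dimension $2n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
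Let $x\in\tX$ lie on the marked line. If $J_{x_0}\neq0$, then $\pi_x$ has rank at least $4$, hence rank at least $2$ on the hyperplane $\eta_x^\circ$. So transversals of codimension two exist, and they are odd. By Proposition \ref{prop:transv}(1), the map in (2) is well defined. Both maps are injective by Proposition \ref{prop:unique} and Proposition \ref{prop:transv}(2).

For surjectivity, represent a generalized contact germ on a ball $M$. By Corollary \ref{cor:five}, we may assume that $M$ is a transversal in some $\hX$. Let $2k$ be its codimension, so that the germ is even exactly when $k$ is even. Let $x\in\tM$ lie over the base point.

The rank of $\pi$ on $\eta_x^\circ$ is at least $2k$. So its rank on $\{\eta_x,j\eta_x\}^\circ$ is at least $2k-2$. The latter space is the cotangent space of $X$, and the rank of $\pi$ on it is twice the complex rank of $\Pi$ on it. This rank is therefore a multiple of $4$, and so it is at least $4\lfloor k/2\rfloor$.

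Hence there is a complex submanifold $X'\subset X$ through the image of $x$, of complex codimension $2\lfloor k/2\rfloor$, on whose conormal bundle $\Pi$ is non-degenerate. The holomorphic Poisson transversal $\widetilde{X'}\subset\tX$ inherits a homogeneous holomorphic Poisson bi-vector $\Pi'$. So $X'$ is a holomorphic Jacobi manifold, and $\widehat{X'}$ is a transversal in $\hX$ with induced structure $\fL_{\Pi'}$.

If $k$ is even, then $M$ and $\widehat{X'}$ have the same dimension. Their germs are equivalent by Proposition \ref{prop:transv}(1). If $k$ is odd, then the rank of $\pi$ for $\widehat{X'}$ exceeds the rank for $M$ by $2$, so $\Pi'_x\neq0$. A codimension two transversal in $\widehat{X'}$ is a transversal in $\hX$ of the same dimension as $M$. Its germ is equivalent to that of $M$, again by Proposition \ref{prop:transv}(1).
\end{proof}

\begin{corollary}
A generalized contact bundle is everywhere locally equivalent to one given by Theorem \ref{theor:VW} if and only if the rank of its Jacobi tensor at one point is divisible by $4$.
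\end{corollary}

\begin{example}
On a complex curve, a holomorphic Jacobi structure is a holomorphic section of $TX\otimes L^\ast$. Its germ is either zero or $z^m\,\partial_z\otimes\mu$, for some $m\ge0$, a coordinate $z$ and a generator $\mu$ of $L^\ast$. If $m\ne1$, rescaling $z$ and $\mu$ shows that all markings are isomorphic. If $m=1$, the derivative of $J$ at $0$ is a canonical non-zero element of $L_0^\ast$, and its angle with the marked line is a complete invariant.

So the even generalized contact germs of dimension three are the following: one with $J=0$, one for each $m\neq1$, and a circle of pairwise inequivalent germs for $m=1$. The case $m=0$ is the contact germ.
\end{example}

\begin{remark}
The local models in Theorem \ref{theor:local}(1) do not glue in general. For instance, a closed contact $3$-manifold is even, but it need not be a circle bundle. This is why Theorem \ref{theor:global} allows positive codimension.
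\end{remark}

\begin{remark}\label{rem:gc}
All of our proofs remain valid if one drops homogeneity, replaces $\D\ell$ by $\T M$, and uses the symplectic Darboux theorem in Step 3 above. Thus every (untwisted) generalized complex manifold is equivalent to an analytic one. It is equivalent to a Poisson transversal in a holomorphic Poisson manifold, which can be taken Stein, if and only if its eigenbundle is stably vertical. The structure $\fL_U$ in the proof of Theorem \ref{theor:six} fails this condition. At a point of complex type, the local argument gives new proofs of the main theorems of \cite{B} and \cite{BG1}.
\end{remark}

\end{document}
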